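\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The magnetic moment of spin-3/2 dark matter in $t$-channel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Dirac spin-3/2 dark matter (DM) coupled to Standard Model quarks by a
scalar or vector $t$-channel mediator. The scalar mediator, and any mediator coupled
only to the top quark, have been thought to escape direct detection. We calculate the
one-loop magnetic moment of the DM particle and find that it is ultraviolet finite for
all three interactions of the model, provided the vector has gyromagnetic ratio 2.
For a flavour-universal scalar at least 20\% heavier than the DM, the relic density
and the LZ data raise the lower limit on the DM mass from 300~GeV to about 10~TeV.
Perturbativity requires a mass below 6.2~TeV, so no thermal window remains. For a
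top-philic scalar, masses from 300~GeV to 3.2~TeV are excluded. These limits assume
that the loop is not cancelled by an additional dipole operator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The dark matter (DM) density of the Universe is known to be
$\Omega_{\rm DM}h^2\simeq0.12$~\cite{Planck}. If it was set by thermal freeze-out, it
fixes the strength with which DM couples to ordinary matter, and that coupling can be
tested in the laboratory.

Nuclear-recoil searches now provide a severe test. With 4.2 tonne-years of exposure,
the LZ experiment excludes at 90\% CL a spin-independent DM-nucleon cross-section above
$2.2\times10^{-48}\,{\rm cm}^2$ at a mass of 40~GeV~\cite{LZ}. This is enough to probe
photon exchange through DM electromagnetic moments~\cite{Pospelov,Barger}. For spin-1/2
DM, it is well established that $t$-channel mediators generate such moments at one loop
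and are constrained by them~\cite{Kopp,IbarraWild,IRT}.

Spin-3/2 DM has been studied with contact interactions in Refs.~\cite{Yu,Ding}, and with
$t$-channel mediators by Khojali, Goyal, Kumar and Cornell~\cite{KGKC}. The latter
excluded almost all of the flavour-universal vector mediator case by tree-level
scattering. For the scalar mediator they found no direct detection bound, and their
strongest limit, $m_\chi\geq300$~GeV, came from monojet searches. They also suggested
that top-philic couplings would evade direct detection. The closest later work is that of
Ibarra and Yonar~\cite{IY}, who calculated the one-loop anapole moments of a
\emph{Majorana} spin-3/2 particle. Such a particle has no magnetic moment, and its
leading anapole moment is in general divergent for a single mediator. We know of no
earlier calculation of the magnetic moment in the Dirac model of Ref.~\cite{KGKC}.

In this paper we show that this moment is finite and that it constrains both of the
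cases left open. The model and the loop calculation are presented in
section~\ref{sec:model}. We obtain the annihilation rate in section~\ref{sec:relic} and a
limit on the moment in section~\ref{sec:direct}. The two are combined into mass bounds in
section~\ref{sec:bounds}, and section~\ref{sec:summary} collects the results and their
limitations. All numbers are evaluated from the formulae given here, without simulation.

\section{The Model}
\label{sec:model}

The DM particle is a gauge-singlet Dirac vector-spinor $\chi_\mu$ of mass $m$, which
obeys $\gamma^\mu\chi_\mu=\partial^\mu\chi_\mu=0$ on shell. It couples to $N_f$
right-handed fermions $f_R$ of charge $Q$, mass $m_f$ and $N_c$ colours. Each flavour has
its own mediator, with the gauge charges of $f_R$ and a common mass $M>m$. The three
interactions of Ref.~\cite{KGKC} are
\begin{align}
S:&\quad \mathcal L=-\kappa\,\bar\chi_\mu f_R\,(D^\mu S)^*+{\rm h.c.},
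 &\kappa&=g^S_\chi/\Lambda,\\
V_4:&\quad \mathcal L=i\kappa M\,\bar\chi_\mu f_R\,V^{\mu*}+{\rm h.c.},
 &\kappa&=c^V_\chi/M,\\
V_5:&\quad \mathcal L=i\kappa\,\bar\chi^\mu\gamma^\nu f_R\,V^*_{\mu\nu}+{\rm h.c.},
 &\kappa&=g^V_\chi/\Lambda,
\end{align}
where $V_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$ and $\Lambda$ is the cut-off. For up-type quarks
$Q=2/3$ and $N_c=3$, with $N_f=3$ for universal and $N_f=1$ for top-philic couplings. We
write
\begin{equation}
r=M/m,\qquad \tau=m_f^2/m^2,\qquad \beta=\sqrt{1-\tau}.
\end{equation}

Ref.~\cite{KGKC} includes a magnetic coupling of the vector to gluons. We include its
hypercharge counterpart as well, so that the vector has the gyromagnetic ratio 2 of a
gauge boson~\cite{FPT}. Our vector results apply only to this value. In a constant
electromagnetic field, with $D_\mu=\partial_\mu+ieQA_\mu$, the vector field equation is then
\begin{equation}
(K_{\nu\mu}-D_\nu D_\mu)V^\mu=0,\qquad K_{\nu\mu}=(D^2+M^2)g_{\nu\mu}+2ieQF_{\nu\mu}.
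\end{equation}
Since $K_{\nu\mu}D^\mu=D_\nu(D^2+M^2)$, the propagator is
\begin{equation}\label{eq:prop}
\langle V_\nu V^*_\mu\rangle=i(K^{-1})_{\nu\mu}+\frac{i}{M^2}D_\nu(D^2+M^2)^{-1}D_\mu .
\end{equation}

\subsection{The magnetic moment}

We use the constant-field method~\cite{Schwinger}. Place $\chi$ at rest with $S_z=3/2$ in
a uniform field $B$ along $z$, and take $b=eQB>0$. The magnetic moment is defined by the
energy shift $\delta E=-\mu_\chi B$ at first order in $B$. The loop contains only $f$ and
the mediator, so the off-shell behaviour of $\chi_\mu$ does not enter.

The wave function is $\epsilon^\mu u_\uparrow$, where $\epsilon^\mu=(0,1,i,0)/\sqrt2$ and
both Weyl components of $u_\uparrow$ equal $\sqrt m\,(1,0)^T$. Up to a phase, each vertex
reduces to $\kappa\sqrt m\,f^\dagger_{R\uparrow}\Phi$, with
\begin{equation}
\Phi_S=\epsilon\cdot DS,\qquad \Phi_4=M\,\epsilon\cdot V,\qquad
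\Phi_5=\epsilon^\mu n^\nu V_{\mu\nu},\qquad n^\mu=(1,0,0,1).
\end{equation}
For $V_5$ the spin-down term is proportional to $\epsilon^\mu\epsilon^\nu V_{\mu\nu}$ and
vanishes.

The transverse motion is quantised into Landau levels $j=0,1,\dots$, with squared momentum
$(2j+1)b$ and density $b/2\pi$ per unit area. In terms of the lowering operator,
$\epsilon\cdot D=i\sqrt b\,\hat a$. Let $k$ and $\ell=p-k$ be the fermion and boson momenta
in the $(t,z)$ plane, where $p=(m,0)$. In level $j$ the propagators of $f_{R\uparrow}$ and
$\Phi$ are
\begin{equation}
\frac{i(k^0+k^3)}{k^2-m_f^2-2jb},\qquad \frac{iW_j}{\ell^2-M^2-(2j+3)b},
\end{equation}
where the weights $W_j$ are as follows.
\begin{itemize}
\item For $S$, the scalar occupies level $j+1$, and $W_j=(j+1)b$.
\item For $V_4$, the component $\epsilon\cdot V$ has $S_z=-1$, so the first term of
Eq.~(\ref{eq:prop}) adds $2b$ to its squared mass. The second term repeats the scalar
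result. Hence $W_j=M^2+(j+1)b$.
\item For $V_5$, the second term of Eq.~(\ref{eq:prop}) drops out because
$[\epsilon\cdot D,n\cdot D]=0$. The component $n\cdot V$ does not contribute because
$n^2=0$. Hence $W_j=(\ell^0-\ell^3)^2$.
\end{itemize}
Dividing the self-energy by $2m$ gives, for one flavour,
\begin{equation}
-\delta E=\frac{N_c\kappa^2}{2}\,\frac{b}{2\pi}\sum_j\int\frac{d^2k}{i(2\pi)^2}\,
\frac{(k^0+k^3)\,W_j}{[k^2-m_f^2-2jb]\,[\ell^2-M^2-(2j+3)b]}.
\end{equation}
We introduce a Feynman parameter $x$ on the boson line and a proper time $s$. Then
\begin{equation}
-\delta E=\frac{N_c\kappa^2}{8\pi}\int_0^1\!dx\int_0^\infty\!ds\;e^{-sm^2\Delta}\,
\frac b{2\pi}\sum_je^{-sb(2j+3x)}\,\langle(k^0+k^3)W_j\rangle ,
\end{equation}
\begin{equation}
\Delta=xr^2+(1-x)\tau-x(1-x).
\end{equation}
The brackets denote the Gaussian average over $k'=k-xp$, for which
$\langle k'^2\rangle=-1/s$. Thus
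\begin{equation}
\langle k^0+k^3\rangle=xm,\qquad
\langle(k^0+k^3)(\ell^0-\ell^3)^2\rangle=x(1-x)^2m^3+\frac{2(1-x)m}{s}.
\end{equation}
The two sums required are
\begin{equation}
\frac b{2\pi}\sum_je^{-sb(2j+3x)}=\frac{b\,e^{(1-3x)bs}}{4\pi\sinh bs},\qquad
\frac b{2\pi}\sum_j(j+1)b\,e^{-sb(2j+3x)}=\frac{b^2e^{(2-3x)bs}}{8\pi\sinh^2bs}.
\end{equation}
The term independent of $b$ renormalises the mass. The linear term, summed over flavours,
gives
\begin{equation}\label{eq:mu}
\boxed{\;\mu_\chi=\frac{eQN_c\,\kappa^2m}{64\pi^2}\sum_f I\;},\qquad
I=\int_0^1dx\int_0^\infty\frac{ds}{s}\,e^{-sm^2\Delta}\,P ,
\end{equation}
where
\begin{align}
P_S&=x(2-3x),\\
P_4&=x(2-3x)+2sM^2x(1-3x),\\
P_5&=4(1-x)(1-3x)+2sm^2x(1-x)^2(1-3x).
\end{align}

We regulate by continuing the loop momentum in dimension while keeping the vertices
four-dimensional. The $s$-independent part of $P$ is then multiplied by $-\ln\Delta$ plus
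a divergent constant. However,
\begin{equation}
x(2-3x)=\frac{d}{dx}\big[x^2(1-x)\big],\qquad (1-x)(1-3x)=\frac d{dx}\big[x(1-x)^2\big],
\end{equation}
and both integrate to zero. \emph{The divergence cancels in all three cases, flavour by
flavour}, together with any dependence on the renormalisation scale. Integrating by parts,
with $\Delta'=d\Delta/dx$, we find
\begin{align}
I_S&=\int_0^1dx\,x^2(1-x)\frac{\Delta'}{\Delta},\label{eq:IS}\\
I_4&=I_S+2r^2\int_0^1dx\,\frac{x(1-3x)}{\Delta},\\
I_5&=2\int_0^1dx\,x(1-x)^2\,\frac{2r^2-2\tau-1+x}{\Delta}.
\end{align}
For $\tau=0$, with $L=\ln[r^2/(r^2-1)]$, these become
\begin{align}
I_S&=\frac16+\int_0^1\frac{x^2(1-x)\,dx}{r^2-1+x}
=r^2(r^2-1)^2L-r^4+\frac32r^2-\frac16,\label{eq:IS0}\\
I_4&=I_S+2r^2\big[(3r^2-2)L-3\big],\qquad I_5=2r^6L-2r^4-r^2+\frac23 .
\end{align}
In particular $1/6<I_S<1/3$ for every $r>1$, so the scalar loop has no zero.

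The weights can be checked at the threshold $m\to M+m_f$, where $\chi$ is a loosely bound
state and $\Delta$ vanishes at $x=m_f/m$. The $p$-wave state of $f$ and $S^*$ has the spin
plus orbital moment $eQ[1/(2m_f)+(M-m_f)/(2Mm_f)]$. The $s$-wave state of $f$ and $V^*$ has
the moment $eQ[1/(2m_f)-1/M]$. These equal $eQm/(2Mm_f)$ times $2-3x$ and $1-3x$
respectively, which are the factors found above.

\section{Constraints}
\label{sec:constraints}

Both the annihilation rate and the recoil rate scale as $\kappa^4m^2$. We calculate them in
turn.

\subsection{Relic density}
\label{sec:relic}

Consider $\chi\bar\chi\to f\bar f$ at threshold, with the fermion moving along $z$. The
exchanged momentum is $(0,0,0,m\beta)$ and the propagator denominator is
$-m^2(r^2+\beta^2)$. Resolve the vector index of $\chi$ into components
$\lambda=0,\pm1$. The squared Clebsch--Gordan coefficients for $\lambda=1,0,-1$ are
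$1,\frac23,\frac13$ for spin up, and the reverse for spin down. The corresponding
right-handed fermion spinors have squared norms $m(1\pm\beta)$. The spin-summed square of
one vertex is therefore $\frac43m^2(1+\lambda\beta/2)$, and the other vertex gives the same
with $\lambda\to-\lambda$. Different $\lambda$ do not interfere.

The remaining factor in the numerator is $\kappa^2m^2w_\lambda$, where up to phases
\begin{equation}
(w_{\pm1},w_0)=(0,\beta^2),\quad(r^2,r^2+\beta^2),\quad(\beta^2,\beta^2)
\qquad\text{for }S,\ V_4,\ V_5 .
\end{equation}
For $V_5$ we used $\vec\sigma\times\vec u=-i\vec u$, which follows from the constraint
$\vec\sigma\cdot\vec u=0$ on the vector-spinor at rest. Averaging over the 16 initial
states gives, per flavour,
\begin{equation}\label{eq:ann}
\sigma v=\frac{N_c\kappa^4m^2}{288\pi}\,\mathcal A,\qquad
\mathcal A=\frac{\beta\,\big[w_0^2+(2-\beta^2/2)\,w_1^2\big]}{(r^2+\beta^2)^2}.
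\end{equation}
For a scalar and a massless quark this is $\kappa^4m^2/[96\pi(1+r^2)^2]$, eight times the
expression printed in Ref.~\cite{KGKC}, although our vertex reproduces their scalar decay
width. Using their expression would strengthen our scalar bounds. Their vector and
co-annihilation formulae also differ from ours, and we do not use them.

For the scalar we include the thermal correction. At any energy, with $y=p\cdot k/m^2$ for
incoming $\chi$ momentum $p$ and outgoing $f$ momentum $k$,
\begin{equation}\label{eq:M2}
\sum|\mathcal M|^2=\frac{16}9N_c\kappa^4m^4\,\frac{y^2(y^2-\tau)^2}{(r^2-1-\tau+2y)^2}.
\end{equation}
For $\tau=0$ and centre-of-mass speed $v_c$, we have $y=(1-v_c\cos\vartheta)/(1-v_c^2)$.
Expanding, $\sigma v_{\rm lab}$ is its threshold value times
$1+[3-2/(1+r^2)]^2v_c^2$. The thermal average~\cite{GG} sets $v_c^2\to3/(2X)$, where
$X=m/T$, and the integral after freeze-out sets $1/X\to1/(2X_F)$. The rate that controls
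the abundance is thus
\begin{equation}\label{eq:sigchi}
\sigma_\chi=\frac{N_fN_c\kappa^4m^2}{288\pi}\,\mathcal A\,\eta,\qquad
\eta=1+\frac3{4X_F}\Big(3-\frac2{1+r^2}\Big)^2 .
\end{equation}
For the vectors we work in the $s$-wave approximation, $\eta=1$. The standard relation for
Dirac DM~\cite{KT}, with $X_F=25$ and $g_*=92$, is
\begin{equation}
\Omega h^2\simeq\frac{2.14\times10^9\,{\rm GeV}^{-1}X_F}{M_{\rm Pl}\sqrt{g_*}\,\sigma_\chi}
=0.12\,\frac{\sigma_{\rm th}}{\sigma_\chi},\qquad
\sigma_{\rm th}=3.8\times10^{-9}\,{\rm GeV}^{-2}.
\end{equation}

Co-annihilation~\cite{GS} is small for $r\geq1.2$. For the scalar it adds
$2\omega\,\sigma_{\chi S}v+\omega^2\sigma_{SS^*}v$ to the rate and divides the total by
$(1+\omega)^2$, where $\omega=\frac34N_fr^{3/2}e^{-(r-1)X}$. Averaged over $X>X_F$ with
weight $X^{-2}$, we have $\bar\omega\leq1.4\times10^{-3}N_f$ and
$\overline{\omega^2}\leq4\times10^{-5}$. The second term multiplies a cross-section of
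order $\alpha_s^2/M^2$ and is negligible. In the first, only the contact diagram survives at
threshold, because $p_S$ is orthogonal to both the $\chi$ and the gluon polarisations. It
gives
\begin{equation}\label{eq:coann}
\sigma(\chi S\to fg)\,v=\frac{\alpha_s\kappa^2(1+r)}{18\,r}\simeq0.01\,\kappa^2 .
\end{equation}
We verify in section~\ref{sec:bounds} that this term is also unimportant.

\subsection{Direct detection}
\label{sec:direct}

In the DM rest frame, a nucleus of charge $Ze$ and mass $m_A$ produces a magnetic field
$-\vec v\times\vec E$. The interaction $-\frac23\mu_\chi\vec S_\chi\cdot\vec B$ has a
Fourier transform of magnitude
$\frac23\mu_\chi ZeF\,\vec S_\chi\cdot(\vec q\times\vec v)/q^2$, where $F$ is the nuclear
form factor. Using $\langle S^iS^j\rangle=\frac54\delta^{ij}$ and $q^2=2m_AE$, the Born
cross-section at recoil energy $E$ is
\begin{equation}\label{eq:dsig}
\frac{d\sigma}{dE}=\frac59\,\frac{\alpha\,\mu_\chi^2Z^2F^2}{E}
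\Big(1-\frac{v_{\min}^2}{v^2}\Big).
\end{equation}
This is $5/9$ of the corresponding spin-1/2 term~\cite{Barger}.

The model also generates a charge radius, anapole and quadrupole moments, $Z$ exchange
and four-fermion operators, whose coefficients may depend on the cut-off. They cannot
cancel Eq.~(\ref{eq:dsig}). Different spin tensors do not interfere after averaging over
spins, and only the magnetic moment gives a $1/q^2$ pole in the structure
$\vec S_\chi\cdot(\vec q\times\vec v)$. Other contributions to that structure are
suppressed by the square of $q\lesssim0.1$~GeV over a heavy mass. Equation~(\ref{eq:dsig})
is therefore a lower bound on the scattering rate.

We compare it directly with the signal excluded by LZ, which has $m_0=40$~GeV and
$\sigma_0=2.2\times10^{-48}\,{\rm cm}^2$. For the velocity distribution $f(\vec v)$, define
\begin{equation}
h(u)=\int_{v>u}\frac{f(\vec v)}v\,d^3v,\qquad
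\xi(u)=\int_{v>u}\frac{f(\vec v)}{v}\,(v^2-u^2)\,d^3v .
\end{equation}
With the same Helm form factor in both, the two rates per nucleus are
\begin{equation}
\frac{dR_\mu}{dE}=\frac\rho m\,\frac{5\alpha\mu_\chi^2Z^2F^2}{9E}\,\xi(\theta u),\qquad
\frac{dR_0}{dE}=\frac\rho{m_0}\,\frac{m_A\sigma_0A^2F^2}{2\bar m_N^2}\,h(u).
\end{equation}
Here $\bar m_N$ and $\bar m_A$ are the reduced masses of $m_0$ with the nucleon and the
nucleus, $u^2=m_AE/(2\bar m_A^2)$, and $\theta=m_0(m+m_A)/[m(m_0+m_A)]$. The dipole rate is
at least as large as the excluded rate \emph{at every recoil energy} if
\begin{equation}\label{eq:dom}
\mu_\chi^2\geq\frac9{5\alpha}\,\frac{A^2\bar m_A^2}{Z^2\bar m_N^2}\,\frac m{m_0}\,\sigma_0\,C,
\qquad C=\max_u\frac{u^2h(u)}{\xi(\theta u)} .
\end{equation}
We take this as our exclusion criterion. The local density $\rho$, the form factor, the
exposure and the efficiency all cancel.

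For the standard halo~\cite{Baxter}, with $v_0=238$, $v_{\rm esc}=544$ and
$v_E\simeq250$~km/s,
\begin{equation}
h(u)=\frac{\phi(\min\{u+v_E,v_{\rm esc}\})-\phi(u-v_E)}{2v_E\,\phi(v_{\rm esc})},\qquad
\phi(v)={\rm erf}\frac v{v_0}-\frac{2v}{\sqrt\pi\,v_0}e^{-v_{\rm esc}^2/v_0^2},
\end{equation}
for $u<v_{\rm esc}+v_E$. This gives $h(0)=3.48\times10^{-3}$~s/km and $\xi(0)=354$~km/s,
and the following values in km/s:
\begin{center}
\begin{tabular}{c|cccccccc}
$u$&200&250&300&320&350&400&500&600\\\hline
$u^2h(u)$&99&125&137.5&138.1&134.3&117&65&23
\end{tabular}
\end{center}
Now $\xi(\theta u)\geq\xi(0)-\theta^2u^2h(0)$. For all xenon isotopes, $\theta<0.29$ when
$m\geq1$~TeV and $\theta<0.36$ when $m\geq300$~GeV. It follows that $C\leq0.43$ and
$C\leq0.46$ respectively. The prefactor in Eq.~(\ref{eq:dom}) is largest for $A=136$, so
this choice covers every isotope, and we obtain
\begin{equation}\label{eq:LZ}
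\mu_\chi^2<1.05\times10^{-13}\,{\rm GeV}^{-2}\,\frac{m}{\rm TeV}\qquad(m\geq1~{\rm TeV}).
\end{equation}
Between 300~GeV and 1~TeV the coefficient is $1.12\times10^{-13}$.

For the universal scalar with $m\gg m_t$, the inequality $I_S>1/6$ turns this into
\begin{equation}\label{eq:coupling}
\Lambda/g^S_\chi>1.2~{\rm TeV}\,(m/{\rm TeV})^{1/4}.
\end{equation}
This holds for any mediator mass and any production mechanism, if $\chi$ is all of the DM.

\section{Bounds on the dark matter mass}
\label{sec:bounds}

We take $r\geq1.2$ and $m\geq300$~GeV, and at first neglect $m_f$. Eliminating $\kappa$
between Eqs.~(\ref{eq:mu}) and~(\ref{eq:sigchi}) gives
\begin{equation}
\mu_\chi^2=\frac{9\alpha}{32\pi^2}\,Q^2N_cN_f\,\frac{I^2}{\mathcal A\eta}\,\sigma_\chi .
\end{equation}
The moment of a thermal relic thus depends only on $r$, and not on $m$ or $\Lambda$.
Equation~(\ref{eq:LZ}) becomes $\sigma_\chi/\sigma_{\rm th}<m/m_{\min}$, with
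\begin{equation}\label{eq:mmin}
\boxed{\;m_{\min}=7.5~{\rm TeV}\times Q^2N_cN_f\,\frac{I^2}{\mathcal A\eta}\;}.
\end{equation}
A thermal relic must have $m>m_{\min}$. The same is true of a subdominant one, because the
DM fraction $\sigma_{\rm th}/\sigma_\chi$ compensates the larger moment.

There is also an upper limit. Requiring squared couplings below $4\pi$ and $M\leq\Lambda$
gives $\kappa^2M^2\leq4\pi$. This implies $\sigma_\chi/\sigma_{\rm th}\leq(m_{\max}/m)^2$,
with
\begin{equation}\label{eq:mmax}
m_{\max}=6.8~{\rm TeV}\times\sqrt{N_cN_f\mathcal A\eta}\,/r^2 .
\end{equation}
No thermal window exists when $m_{\min}>m_{\max}$. Both masses are listed in
Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
$r=M/m$&1.2&1.3&1.5&2&3\\\hline
$I_S$&0.250&0.233&0.212&0.190&0.176\\
$I_4$&$-0.468$&$-0.612$&$-0.724$&$-0.796$&$-0.821$\\
$I_5$&2.16&1.91&1.68&1.49&1.39\\
$\eta$ (scalar)&1.14&1.15&1.17&1.20&1.24\\\hline
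$S$, universal&9.8 / 6.2&10.2 / 4.8&12.2 / 3.0&22 / 1.1&76 / 0.25\\
$S$, top-philic&3.3 / 3.6&3.4 / 2.8&4.1 / 1.7&7.5 / 0.64&25 / 0.14\\
$V_4$, top-philic&1.4 / 10&2.3 / 8.8&3.0 / 6.8&3.2 / 4.1&3.0 / 1.9\\
$V_5$, top-philic&110 / 5.3&106 / 4.1&120 / 2.5&220 / 0.93&780 / 0.21
\end{tabular}
\caption{Loop functions and the limits $m_{\min}/m_{\max}$ in TeV, for $m_f=0$. The vector
rows use $s$-wave annihilation without co-annihilation.}
\label{tab}
\end{table}

For the scalar, the first column is the least constrained point of the range. Indeed
$I_S^2/\mathcal A=G^2$, where $G=(1+r^2)I_S$ is convex in $r^2$ by Eq.~(\ref{eq:IS0}),
while $\eta$ is concave. The combination $(G^2)'\eta-G^2\eta'$ therefore increases with
$r^2$. It is positive at $r=1.2$, where $G=0.611$, $G'=0.035$ and $\eta'=0.044$. Hence
$m_{\min}$ rises with $r$, whereas $m_{\max}$ falls. For universal couplings and every
$r\geq1.2$ we would need
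\begin{equation}
m>9.8~{\rm TeV}\qquad\text{and}\qquad m<6.2~{\rm TeV},
\end{equation}
which is impossible.

It remains to check that neither the top mass nor co-annihilation opens a gap at low $m$.
In our range $\tau\leq1/3$ and $d=r^2-1-\tau>0$, so $\Delta=\tau+dx+x^2$ increases with $x$.
Equations~(\ref{eq:ann}) and~(\ref{eq:M2}) show that the top mass only lowers the
annihilation rate there. We therefore need only bound the loop functions.

\paragraph{Scalar mediator.}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:IS}), with weight
$x^2(1-x)\Delta'$, gives
\begin{equation}\label{eq:CS}
I_S\geq\frac{(d/12+1/10)^2}{d^2/20+d/10+1/21+\tau(d/12+1/10)}>0.12 .
\end{equation}
For universal couplings the top loop thus adds to the light-quark loops, which alone
exclude masses up to 4~TeV. For top-philic couplings, Eq.~(\ref{eq:CS}) excludes masses up
to 0.6~TeV. At larger masses we use the convexity of $I_S$ in $\tau$, which gives
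$G(\tau)\geq G(0)-\tau(1+r^2)J$ with
\begin{equation}
J=\int_0^1dx\,\frac{x(1-x)}{r^2-1+x}\Big[1+\frac{(1-x)(r^2-1+2x)}{x(r^2-1+x)}\Big].
\end{equation}
The product $(1+r^2)J$ decreases with $r$ and equals 2.07 at $r=1.2$. Replacing $G$ by
$G(0)-2.1\tau$ in Eq.~(\ref{eq:mmin}) excludes the top-philic case continuously from 0.6 to
3.2~TeV. It changes the universal limit by less than 1\%.

Equations~(\ref{eq:mu}), (\ref{eq:LZ}) and~(\ref{eq:CS}) also give
$N_f\kappa^2<5.4\times10^{-6}\,{\rm GeV}^{-2}(300~{\rm GeV}/m)^{1/2}$. By
Eq.~(\ref{eq:coann}), co-annihilation then supplies at most about $0.04\,\sigma_{\rm th}$ at
300~GeV, and about $0.01\,\sigma_{\rm th}$ near the limits quoted.

\paragraph{Vector mediators.}
For $V_4$, let $\Delta_0$ be $\Delta$ at $\tau=0$. Then
\begin{equation}
\int_0^1dx\,x(1-3x)\Big(\frac1{\Delta_0}-\frac1\Delta\Big)
=\tau\int_0^1dx\,\frac{(1-x)(1-3x)}{(r^2-1+x)\,\Delta}\geq0 .
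\end{equation}
The inequality holds because the last numerator integrates to zero and changes sign once,
from positive to negative, while the denominator increases. Since $I_S$ also decreases with
$\tau$, we have $I_4(\tau)\leq I_4(0)<0$, and the tabulated limits are conservative.

For $V_5$, Jensen's inequality with weight $12x(1-x)^2$ gives
\begin{equation}
I_5\geq\frac56\,\frac{2d+1}{2d+1+5\tau}\geq\frac5{16}.
\end{equation}
The second bound excludes masses up to 2~TeV. Above that $\tau<0.01$, and the first bound
excludes masses up to 14~TeV, well beyond $m_{\max}$.

\section{Summary and discussion}
\label{sec:summary}

We have calculated the one-loop magnetic moment of Dirac spin-3/2 DM with a $t$-channel
mediator and confronted it with the relic density and the LZ data. Our main results are the
following.
\begin{itemize}
\item[(a)] The moment, Eq.~(\ref{eq:mu}), is finite for all three interactions. It sets a
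lower bound on the recoil rate that is independent of the other induced operators.

\item[(b)] Direct detection does constrain the scalar mediator. For universal couplings and
$M\geq1.2\,m$, the thermal mass limit rises from the 300~GeV of Ref.~\cite{KGKC} to about
10~TeV. This exceeds both cut-offs considered there, 1 and 5~TeV, and the perturbative upper
limit for any cut-off.

\item[(c)] A top-philic scalar is excluded from 300~GeV to 3.2~TeV, and has no perturbative
window above 300~GeV for $M\geq1.3\,m$.

\item[(d)] In the $s$-wave approximation, the top-philic dimension-5 vector has no such
window for $M\geq1.2\,m$. The dimension-4 vector is excluded from 300~GeV up to between 1.4
and about 3~TeV, depending on $M/m$.
\end{itemize}

These are leading-order results, and Eq.~(\ref{eq:dom}) is a comparison of spectra rather
than a likelihood analysis. The observed LZ limit is stronger than its median sensitivity of
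$5.1\times10^{-48}\,{\rm cm}^2$~\cite{LZ}. Using the latter would lower the universal scalar
bound to 4.2~TeV and still close the window for $M\geq1.5\,m$. We have not excluded the
co-annihilation region $M<1.2\,m$, where the thermal coupling can be small, although
Eq.~(\ref{eq:coupling}) applies there.

Finally, the theory is non-renormalisable. No dipole counterterm is needed at one loop, but
physics at the cut-off could add a moment $\mu_0$ of the same order. A change of regulator
that shifts $I$ by a constant is equivalent to such a term. We have set $\mu_0=0$, as for the
other operators absent from the Lagrangian of Ref.~\cite{KGKC}. A completion of the model
escapes our limits through this term only if $|1+\mu_0/\mu_\chi|<(m/m_{\min})^{1/2}$. For the
universal scalar at $m=1$~TeV, at least two thirds of the loop must be cancelled. A Majorana
particle has no magnetic moment and is not subject to these bounds.

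\end{document}
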